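\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
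\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Db}{\mathcal{D}^{b}}
\newcommand{\Lot}{\otimes^{\mathbf{L}}}
\newcommand{\ext}{\textstyle\bigwedge}

\begin{document}

\title{Non-noetherian Calabi--Yau algebras of the expected growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\geq 5$ we construct a Koszul Calabi--Yau algebra on nine
vertices whose global dimension and Gelfand--Kirillov dimension both
equal $d$, and which is neither noetherian nor Goldie on either side.
One of its indecomposable projective modules has Gelfand--Kirillov
dimension only $d-2$. Thus, for quivers, a Frobenius Ext-algebra and the
growth of a polynomial ring do not force the ascending chain condition.
The case of one vertex is left open.
\end{abstract}

\maketitle

\section*{Introduction}

Regular algebras were singled out by Artin and Schelter in 1987 as
noncommutative counterparts of polynomial rings \cite{AS}. They are
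conjectured to be noetherian domains whose Gelfand--Kirillov dimension
equals their global dimension. In dimension three this follows from the
classification \cite{AS, ATV1, ATV2}; see \cite{Ro2} for the
higher-dimensional problem. Lu, Palmieri, Wu and Zhang brought the
Ext-algebra into the subject. Its $A_\infty$-structure records the
relations of the algebra \cite{LP1}, and regularity amounts, apart from
the growth condition, to the Ext-algebra being Frobenius \cite{LP2}. In
these terms one would like to know whether Frobenius symmetry and slow
growth together force the noetherian property. The same question is asked
of graded Calabi--Yau algebras, which are the regular algebras with
several vertices. Reyes and Rogalski answered it positively in dimension
at most two \cite[Corollary 6.4 and Theorem 6.6]{RR1}. They expected
similar behaviour in general \cite[Section 1]{RR2}, and the question is
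recorded as open in \cite{Ro1}.

Throughout, $k$ is an algebraically closed field of characteristic zero.
Precise definitions are in Section \ref{sect1}. Informally, an algebra is
Calabi--Yau of dimension $d$ if it has a self-dual bimodule resolution of
length $d$, as the polynomial ring in $d$ variables does.

The question is usually posed for algebras of finite Gelfand--Kirillov
dimension. One might hope that it becomes easier under the much stronger
hypothesis $\GKdim A=\gldim A$, which says that $A$ grows exactly as fast
as the polynomial ring it is supposed to resemble. We show that the
answer is negative even then, and even for Koszul algebras.

\begin{maintheorem}\label{thmA}
Let $d\geq 5$. There is an indecomposable Koszul algebra $A$ with
$A_0=k^{9}$ having the following properties.
\begin{enumerate}
\item[(a)] $A$ is Calabi--Yau of dimension $d$, and $\gldim A=\GKdim A=d$.
\item[(b)] $A$ contains an infinite direct sum of nonzero right ideals,
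and an infinite direct sum of nonzero left ideals. In particular, $A$ is
neither noetherian nor Goldie on either side.
\item[(c)] There is a primitive idempotent $e\in A_0$ such that the
projective modules $eA$ and $Ae$ have Gelfand--Kirillov dimension $d-2$,
and $eAe$ is a polynomial ring in $d-4$ variables.
\item[(d)] There is a primitive idempotent $f\in A_0$ such that the
connected graded algebra $fAf$ has a nonzero nilpotent element.
\end{enumerate}
\end{maintheorem}

Each of the three parts of the Artin--Schelter conjecture therefore has a
quiver analogue that fails in this one algebra. Part (b) concerns the
chain condition, part (d) zero-divisors, and part (c) the equality of
growth and homological dimension, measured at a vertex. Part (b) also
shows that the failure cannot be repaired by passing to a semisimple
classical ring of quotients, since there is none.

On the side of Ext-algebras the theorem reads as follows.

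\begin{maincorollary}\label{corB}
Let $d\geq 5$. There is a finite-dimensional Koszul Frobenius algebra
$B=B_0\oplus\dots\oplus B_d$ such that $\Ext^*_B(B_0,B_0)$ has global
dimension $d$ and Gelfand--Kirillov dimension $d$, but is not noetherian
on either side.
\end{maincorollary}

The source of these examples is a general construction. Let $\Lambda$ be
an $n$-representation infinite algebra in the sense of \cite{HIO}, and
let $\sigma$ be the inverse of its Serre functor, shifted by $n$. The
preprojective algebra $\Pi(\Lambda)=\bigoplus_{j\geq 0}\sigma^j\Lambda$
is Calabi--Yau of dimension $n+1$. We call a finite-dimensional right
$\Lambda$-module $M$ \emph{wandering} if it satisfies three conditions:
\begin{enumerate}
\item[(W1)] $\sigma^jM$ is a module for all $j\geq 0$.
\item[(W2)] $\RHom_\Lambda(M,M)\cong k\oplus k[1-n]$, and
$\RHom_\Lambda(M,\sigma^jM)=0$ for all $j\geq 1$.
\item[(W3)] $\Ext^i_\Lambda(M,\sigma^j\Lambda)=0$ for all $i\neq n-1$ and
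all $j\geq 0$.
\end{enumerate}
We write $h_X(s)$ for the Hilbert series of a graded vector space $X$.

\begin{maintheorem}\label{thmC}
Let $n\geq 2$, let $\Lambda$ be $n$-representation infinite, and let $M$
be a wandering $\Lambda$-module. Then the one-point extension
\[
\Gamma=\begin{pmatrix} k& M\\ 0&\Lambda\end{pmatrix}
\]
is $n$-representation infinite. Put $\Pi=\Pi(\Gamma)$ and let $e$ be the
idempotent at the new vertex. Then $e\Pi e=k[t]$, the modules $\Pi e$ and
$e\Pi$ are free of infinite rank over $k[t]$, and the multiplication map
$\Pi e\otimes_{k[t]}e\Pi\to\Pi$ is injective. Moreover
\begin{align*}
(1-s)\,h_{e\Pi}(s)&=1+\sum_{j\geq 0}\dim(\sigma^jM)\,s^j,\\
(1-s)\,h_{\Pi e}(s)&=1+\sum_{j\geq 0}
   \dim\Ext^{n-1}_\Lambda(M,\sigma^j\Lambda)\,s^{j+1},\\
h_\Pi(s)&=h_{\Pi(\Lambda)}(s)+(1-s)\,h_{\Pi e}(s)\,h_{e\Pi}(s).
\end{align*}
\end{maintheorem}

In other words, the extension adds to $\Pi(\Lambda)$ an ideal that looks
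like a ring of infinite matrices. This destroys the chain conditions, but
it does not raise the growth if $M$ is small. For Theorem \ref{thmA} we
take $M$ to be a line in a noncommutative $\PP^1\times\PP^3$ built from
$\mathfrak{sl}_2$. Condition (W2) then becomes Whitehead's vanishing
theorem for Lie algebra cohomology.

The nearest precedent for Theorem \ref{thmC} is Van den Bergh's blow-up
of a noncommutative surface \cite{VdB}, which on derived categories glues
an exceptional object along a point; see also \cite{Ra}. Here we glue
along a curve in a fourfold, and the algebra acquires an ideal where a
blow-up would cut out a subalgebra. Objects with two-dimensional derived
endomorphism ring, as in (W2), are the spherelike objects of \cite{HKP}.
One-point extensions in higher Auslander--Reiten theory are studied, for
hereditary $\Lambda$, in \cite{JSV}. In the opposite direction to Theorem
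\ref{thmA}, Rogalski and Sierra found noetherian Koszul algebras of
global dimension four which are not Gorenstein \cite{RS}.

We do not settle the original conjecture of Artin and Schelter, which
concerns algebras with $A_0=k$. The construction always produces more
than one vertex, and it says nothing about dimension four.

The paper is arranged as follows. Section \ref{sect1} fixes terminology,
and Section \ref{sect2} recalls preprojective algebras. Theorem
\ref{thmC} is proved in Section \ref{sect3}. Section \ref{sect4}
constructs a wandering module. Theorem \ref{thmA} and Corollary
\ref{corB} are deduced in Section \ref{sect5}, and Section \ref{sect6}
contains examples.

\section{Definitions}\label{sect1}

Modules are right modules unless we say otherwise, and $D$ denotes
$\Hom_k(-,k)$. For a finite-dimensional algebra $\Lambda$, we write
$\Db(\Lambda)$ for the bounded derived category of finite-dimensional
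modules. We say that an object of $\Db(\Lambda)$ \emph{is a module} if
its cohomology is concentrated in degree $0$.

Let $A$ be a finitely generated $\N$-graded algebra with each $A_j$
finite-dimensional. The Gelfand--Kirillov dimension of a finitely
generated graded module $X$ is
\[
\GKdim X=\limsup_{m\to\infty}\ \log_m\Bigl(\sum_{j\leq m}\dim X_j\Bigr).
\]
It does not depend on the choice of grading \cite[Lemma 6.1]{KL}. We call
$A$ \emph{Koszul} if $A_0$ is a product of copies of $k$ and
$\Tor^A_i(A_0,A_0)$ is concentrated in degree $i$ for every $i$.

\begin{definition}\label{defn1.1}\cite{Gi}
An algebra $A$ is \emph{Calabi--Yau of dimension $d$} if $A$ has a finite
resolution by finitely generated projective modules over
$A^{\mathrm{e}}=A^{\mathrm{op}}\otimes A$, and
$\RHom_{A^{\mathrm{e}}}(A,A^{\mathrm{e}})\cong A[-d]$ as bimodules.
\end{definition}

Such an algebra has projective dimension $d$ as a bimodule, so
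$\gldim A\leq d$. For finite-dimensional modules $X$ and $Y$ there is a
bifunctorial isomorphism
\begin{equation}\label{1.1.1}
D\Ext^i_A(X,Y)\cong\Ext^{d-i}_A(Y,X);
\end{equation}
see \cite[Lemma 4.1]{Ke1}. Hence $\gldim A=d$ if $A$ has a nonzero
finite-dimensional module. By the K\"unneth formula, tensor products of
Calabi--Yau algebras are Calabi--Yau, with dimensions adding, and tensor
products of Koszul algebras are Koszul.

\section{Preprojective algebras}\label{sect2}

Fix $n\geq 1$ and a finite-dimensional algebra $\Lambda$ with
$\gldim\Lambda\leq n$. The functor $\nu=-\Lot_\Lambda D\Lambda$ is a
Serre functor of $\Db(\Lambda)$: it is an autoequivalence, and
$\Hom(X,\nu Y)\cong D\Hom(Y,X)$ naturally in $X$ and $Y$. Set
\[
\theta_\Lambda=\nu^{-1}[n]=\RHom_\Lambda(D\Lambda,-)[n]
=-\Lot_\Lambda\Theta,
\qquad \Theta=\RHom_\Lambda(D\Lambda,\Lambda)[n].
\]

\begin{definition}\label{defn2.1}\cite{HIO}
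The algebra $\Lambda$ is \emph{$n$-representation infinite} if
$\theta_\Lambda^j\Lambda$ is a module for all $j\geq 0$. In that case
$\Theta$ is an ordinary bimodule, and the \emph{preprojective algebra} of
$\Lambda$ is the tensor algebra
\[
\Pi(\Lambda)=\bigoplus_{j\geq 0}\Theta^{\otimes_\Lambda j}
=\bigoplus_{j\geq 0}\theta_\Lambda^j\Lambda .
\]
We call $j$ the \emph{tensor degree}.
\end{definition}

Write $\Pi=\Pi(\Lambda)$ and $\theta=\theta_\Lambda$. For idempotents
$e,e'\in\Lambda$ we have $e\Pi_j=\theta^j(e\Lambda)$ and
$e\Pi_ie'=\Hom(e'\Lambda,\theta^i(e\Lambda))$. Left multiplication by
$a\in e\Pi_ie'$ is the map $\theta^j(a)\colon e'\Pi_j\to e\Pi_{i+j}$.
Serre duality takes the form
\begin{equation}\label{2.1.1}
\Hom(\theta X,Y)\cong D\Hom(Y,X[n]).
\end{equation}

The next theorem is due to Keller \cite[Theorem 4.8]{Ke2}; see also
\cite{MM} and \cite[Theorem 4.35]{HIO}.

\begin{theorem}\label{thm2.2}
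If $\Lambda$ is $n$-representation infinite, then $\Pi(\Lambda)$ is
Calabi--Yau of dimension $n+1$.
\end{theorem}

Koszulity passes from $\Lambda$ to $\Pi(\Lambda)$, as shown by Grant and
Iyama \cite{GI}. We include the short proof of the form we need.

\begin{lemma}\label{lem2.3}
Let $\Lambda$ be basic and $n$-representation infinite, with primitive
orthogonal idempotents $e_u$ and simple modules $T_u$. Suppose that there
are integers $\hgt(u)$ such that $\Ext^i_\Lambda(T_u,T_v)\neq 0$ implies
$\hgt(v)-\hgt(u)=i$. Give $e_u\Pi_je_v$ the degree
$(n+1)j+\hgt(v)-\hgt(u)$. With this grading $\Pi$ is Koszul, its degree
zero part is $\bigoplus_u ke_u$, and
\[
\Tor_i^\Pi(T_u,DT_v)\cong
D\Ext^i_\Lambda(T_u,T_v)\oplus\Ext^{n+1-i}_\Lambda(T_v,T_u).
\]
\end{lemma}

\begin{proof}
There is an exact sequence
$0\to\Theta\otimes_\Lambda\Pi\to\Pi\to\Lambda\to 0$ of
$(\Lambda,\Pi)$-bimodules. Its first term equals $\Theta\Lot_\Lambda\Pi$,
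because $\Lambda$ is $n$-representation infinite. Applying
$T_u\Lot_\Lambda-\Lot_\Pi DT_v$ gives a triangle
\[
\theta T_u\Lot_\Lambda DT_v\to T_u\Lot_\Lambda DT_v\to T_u\Lot_\Pi DT_v\to.
\]
The first two terms lie in tensor degrees $1$ and $0$, so the first map
is zero on cohomology. Since $D(X\Lot_\Lambda DT_v)=\RHom(X,T_v)$, the
stated formula follows from \eqref{2.1.1}.

The first summand has tensor degree $0$ and is nonzero only if
$\hgt(v)-\hgt(u)=i$. The second has tensor degree $1$ and is nonzero only
if $\hgt(u)-\hgt(v)=n+1-i$. So both have degree $i$ in the new grading.
Let $J=\rad\Lambda\oplus\Pi_{\geq 1}$. The case $i=1$ says that $J/J^2$
lies in degree $1$. For each $j$ we have $J^m\cap\Pi_j=0$ when $m\gg 0$,
so $\Pi$ is generated by the $e_u$ and by elements of degree $1$. The
lemma follows.
\end{proof}

\section{One-point extensions}\label{sect3}

In this section $\Lambda$, $M$, $\Gamma$ and $e$ are as in Theorem
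\ref{thmC}. Thus $e\Gamma e=k$, $e\Gamma(1-e)=M$ and $(1-e)\Gamma e=0$.
We identify $\Lambda$-modules with the $\Gamma$-modules $X$ such that
$Xe=0$. Put $E=e\Gamma$. There is an exact sequence
\[
0\to M\to E\to T\to 0,
\]
where $T=D(\Gamma e)$ is the simple module at the new vertex. In
particular $T=\nu E$.

Projective $\Lambda$-modules are projective over $\Gamma$, since
$\Lambda=(1-e)\Gamma$. Hence $\Db(\Lambda)$ is a full subcategory of
$\Db(\Gamma)$. The inclusion has right adjoint $\rho X=X(1-e)$ and left
adjoint $\pi X=X\Lot_\Gamma\Lambda$. The exact sequence of bimodules
$0\to\Gamma e\otimes_ke\Gamma\to\Gamma\to\Lambda\to 0$ yields, for every
$X\in\Db(\Gamma)$, a triangle
\[
Xe\otimes_kE\to X\to\pi X\to.
\]
By (W3) with $j=0$, the module $M$ has projective dimension $n-1$. So $T$
has projective dimension at most $n$, and $\gldim\Gamma\leq n$. We write
$\sigma=\theta_\Lambda$ and $\theta=\theta_\Gamma$.

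\begin{lemma}\label{lem3.1}
For $X\in\Db(\Lambda)$ there is a triangle
\begin{equation}\label{3.1.1}
\RHom_\Lambda(M,X)[n-1]\otimes_kE\to\theta X\to\sigma X\to.
\end{equation}
There is also a triangle
\begin{equation}\label{3.1.2}
E\xrightarrow{\ t\ }\theta E\to\sigma M\to.
\end{equation}
\end{lemma}

\begin{proof}
Let $X\in\Db(\Gamma)$. We identify the outer terms of the triangle
$(\theta X)e\otimes E\to\theta X\to\pi\theta X\to$. For
$Y\in\Db(\Lambda)$, adjunction and \eqref{2.1.1} give natural
isomorphisms
\begin{align*}
\Hom(\pi\theta X,Y)\cong\Hom(\theta X,Y)&\cong D\Hom(Y,X[n])\\
&\cong D\Hom(Y,\rho X[n])\cong\Hom(\sigma\rho X,Y).
\end{align*}
Therefore $\pi\theta X\cong\sigma\rho X$. Also
\[
(\theta X)e=\RHom(E,\theta X)\cong\RHom(\nu E,X)[n]=\RHom(T,X)[n].
\]

If $X\in\Db(\Lambda)$, then $\rho X=X$ and $\RHom(E,X)=0$. Hence
$\RHom(T,X)\cong\RHom(M,X)[-1]$, which gives \eqref{3.1.1}.

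If $X=E$, then $\rho E=M$. In the triangle
\[
\RHom(T,E)\to\RHom(E,E)\to\RHom(M,E)\cong\RHom_\Lambda(M,M)\to
\]
the middle term is $k$, and the identity of $E$ maps to the identity of
$M$. By (W2) we get $\RHom(T,E)\cong k[-n]$. So $(\theta E)e\cong k$,
which gives \eqref{3.1.2}.
\end{proof}

\begin{lemma}\label{lem3.2}
For each $j\geq 0$ the object $\theta^jE$ is a module, and there is an
exact sequence
\[
0\to\theta^jE\xrightarrow{\ \theta^j(t)\ }\theta^{j+1}E\to
\sigma^{j+1}M\to 0.
\]
\end{lemma}

\begin{proof}
By (W2) and \eqref{3.1.1}, $\theta(\sigma^iM)\cong\sigma^{i+1}M$ for all
$i\geq 1$. Hence $\theta^j(\sigma M)\cong\sigma^{j+1}M$, which is a
module by (W1). Now apply $\theta^j$ to \eqref{3.1.2} and use induction
on $j$.
\end{proof}

For a finitely generated projective $\Lambda$-module $P$, put
\[
W_j(P)=\Ext^{n-1}_\Lambda(M,\sigma^jP).
\]

\begin{lemma}\label{lem3.3}
For each $m\geq 0$ the object $\theta^mP$ is a module. There are
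homomorphisms $w_j\colon W_j(P)\otimes E\to\theta^{j+1}P$, for $j\geq 0$,
such that for every $m$ the map
\[
\bigl(\theta^{m-1-j}(w_j)\bigr)_j\colon\
\bigoplus_{j=0}^{m-1}W_j(P)\otimes\theta^{m-1-j}E\longrightarrow\theta^mP
\]
is injective with cokernel $\sigma^mP$.
\end{lemma}

\begin{proof}
Write $W_j=W_j(P)$. By (W3) and \eqref{3.1.1} there are exact sequences
\[
0\to W_j\otimes E\xrightarrow{\ \iota_j\ }\theta\sigma^jP
\xrightarrow{\ q_j\ }\sigma^{j+1}P\to 0.
\]
Apply $\theta^i$. By Lemma \ref{lem3.2} and induction on $i$, for all $j$
at once, each $\theta^i\sigma^jP$ is a module, and the sequences
\begin{equation}\label{3.3.1}
0\to W_j\otimes\theta^iE\xrightarrow{\ \theta^i(\iota_j)\ }
\theta^{i+1}\sigma^jP\xrightarrow{\ \theta^i(q_j)\ }
\theta^i\sigma^{j+1}P\to 0
\end{equation}
are exact.

For $0\leq j\leq m$, let
$Q_{m,j}\colon\theta^mP\to\theta^{m-j}\sigma^jP$ be the composite of the
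surjections $\theta^{m-1}(q_0),\theta^{m-2}(q_1),\dots,
\theta^{m-j}(q_{j-1})$. If $j<m$, then
$Q_{m,j}=\theta^{m-1-j}(Q_{j+1,j})$. Since $E$ is projective, we may
choose $w_j$ with $Q_{j+1,j}\,w_j=\iota_j$. Then
\[
Q_{m,j}\circ\theta^{m-1-j}(w_j)=\theta^{m-1-j}(\iota_j).
\]
By \eqref{3.3.1}, the map $\theta^{m-1-j}(w_j)$ has image in
$\ker Q_{m,j+1}$ and induces an isomorphism from
$W_j\otimes\theta^{m-1-j}E$ onto $\ker Q_{m,j+1}/\ker Q_{m,j}$. As
$\ker Q_{m,0}=0$, the sum of these maps is an isomorphism onto
$\ker Q_{m,m}$. Finally, $Q_{m,m}$ maps onto $\sigma^mP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
As a right module $\Gamma=E\oplus\Lambda$. So Lemmas \ref{lem3.2} and
\ref{lem3.3} show that $\Gamma$ is $n$-representation infinite.

View $t$ as an element of $e\Pi_1e$. Left multiplication by $t$ on
$e\Pi_j=\theta^jE$ is $\theta^j(t)$. By Lemma \ref{lem3.2} it is
injective, and its cokernel $\sigma^{j+1}M$ is killed by $e$. Hence
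$e\Pi e=k[t]$, and $e\Pi$ is a graded free left $k[t]$-module with the
stated Hilbert series. It has infinite rank because $\sigma$ is an
autoequivalence, so that $\sigma^jM\neq 0$ for all $j$.

Apply Lemma \ref{lem3.3} to $P=\Lambda$. Through $w_j$, a basis of
$W_j(\Lambda)$ becomes a set of elements of $(1-e)\Pi_{j+1}e$. Let
$\mathcal{B}$ be the union of these sets, together with $e$. The lemma
says that left multiplication by each $b\in\mathcal{B}$ is injective on
$e\Pi$, that the sum
\[
I=\bigoplus_{b\in\mathcal{B}}b\,\Pi
\]
is direct, and that $(\Pi/I)_m\cong\sigma^m\Lambda$ as right
$\Gamma$-modules. In particular $(\Pi/I)e=0$. Therefore
$\Pi e=Ie=\bigoplus_{b}b\,k[t]$ is free over $k[t]$ with basis
$\mathcal{B}$. It follows that multiplication maps
$\Pi e\otimes_{k[t]}e\Pi$ isomorphically onto $I$. The formulas for
$h_{\Pi e}$ and $h_\Pi$ follow.

It remains to see that $\mathcal{B}$ is infinite. The object
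$\sigma^j\Lambda$ generates $\Db(\Lambda)$ as a thick subcategory, so
$\RHom(M,\sigma^j\Lambda)\neq 0$. By (W3), $W_j(\Lambda)\neq 0$ for every
$j$.
\end{proof}

\section{A wandering line}\label{sect4}

From now on $n=4$. Let $\fg=\mathfrak{sl}_2(k)$, let $V$ be its
two-dimensional representation, and let $L=\fg\ltimes V$, with $V$
abelian. Put $R=k[\hbar]$. Let $S_R$ be the $R$-algebra generated by $L$
and a central element $z$, subject to
\[
ab-ba=\hbar z\,[a,b]\qquad(a,b\in L).
\]
This is the enveloping algebra over $R[z]$ of $L\otimes R[z]$, with the
bracket multiplied by $\hbar z$. (For the homogenized enveloping algebra
of $\mathfrak{sl}_2$ alone, see \cite{LS}.) Grade $S_R$ by $\Z^2$, with
$V$ in degree $(1,0)$, with $\fg$ and $z$ in degree $(0,1)$, and with
$\hbar$ in degree $(0,0)$. By the Poincar\'e--Birkhoff--Witt theorem,
each graded piece is free of finite rank over $R$.

Let $\Omega=\{0,1\}\times\{0,1,2,3\}\subset\Z^2$. Define the algebra
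$\Lambda_R$ by
\[
\Lambda_R=\bigoplus_{u,v\in\Omega}e_u\Lambda_Re_v,\qquad
e_u\Lambda_Re_v=(S_R)_{v-u},
\]
with multiplication induced from $S_R$. A $\Z^2$-graded $S_R$-module $N$
gives a $\Lambda_R$-module $\res N=\bigoplus_{v\in\Omega}N_v$, and the
functor $\res$ is exact. For any $\Lambda_R$-module $N$ we write
$N_v=Ne_v$. If $w\in\N^2$, then $\res S_R(-w)$ is the projective module
$P_w=e_w\Lambda_R$ when $w\in\Omega$, and is zero otherwise. Set
\[
M_R=\res(S_R/\fg S_R).
\]
The module $S_R/\fg S_R$ is $\Sym(V)\otimes R[z]$ as an $R$-module, so
$M_R$ is $R$-free.

For $c\in k$, a subscript $c$ denotes the specialization $\hbar=c$. We
abbreviate $\Lambda=\Lambda_1$ and $M=M_1$. If $c\neq 0$, then
$z\mapsto c^{-1}z$ defines an isomorphism $S_c\to S_1$ that fixes $L$. It
identifies the pair $(\Lambda_c,M_c)$ with $(\Lambda,M)$.

For $u=(a,b)\in\Omega$, put $\hgt(u)=a+b$ and let $T_u$ be the simple
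module at $u$.

\begin{lemma}\label{lem4.1}
\begin{enumerate}
\item[(a)] For every $c$, the $\Lambda_c$-module $T_u$ has a projective
resolution whose $i$th term is a sum of modules $P_w$ with
$\hgt(w)-\hgt(u)=i$. In particular $\gldim\Lambda_c\leq 4$.
\item[(b)] There is a projective resolution, compatible with
specialization,
\[
0\to\ext^3\fg\otimes P_{(0,3)}\to\ext^2\fg\otimes P_{(0,2)}\to
\fg\otimes P_{(0,1)}\to P_{(0,0)}\to M_R\to 0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Chevalley--Eilenberg complex \cite[Section 7.7]{We} resolves
$S_c/LS_c=k[z]$ by the free modules $\ext^iL\otimes S_c$. The mapping
cone of multiplication by $z$ resolves $k$ by the free modules
$\ext^i(L\oplus kz)\otimes S_c$. The generators of the $i$th term have
bidegrees in $\N^2$ with sum $i$. Shift by $-u$ and apply $\res$.

(b) Let $U\subset S_R$ be the subalgebra generated over $R$ by $\fg$ and
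$z$. The Chevalley--Eilenberg complex $\ext^\bullet\fg\otimes U$ resolves
$U/\fg U=R[z]$, and $S_R$ is a free left $U$-module. So
$\ext^i\fg\otimes S_R(0,-i)$, for $0\leq i\leq 3$, are the terms of a
resolution of $S_R/\fg S_R$. Apply $\res$. All the modules involved are
$R$-free, so the sequence stays exact after specialization.
\end{proof}

Call a $\Lambda_c$-module $N$ \emph{$z$-invertible} if the six maps
$N_{(a,b)}\to N_{(a,b+1)}$ given by $z$ are bijective. Its
\emph{Kronecker module} is the multiplication map
$N_{(0,0)}\otimes V\to N_{(1,0)}$.

\begin{lemma}\label{lem4.2}
Let $N$ be a finite-dimensional $z$-invertible $\Lambda$-module. Then
$N_{(0,0)}$ and $N_{(1,0)}$ are $\fg$-modules in such a way that the
Kronecker module of $N$ is equivariant, and
\[
\Ext^i_\Lambda(M,N)\cong H^i(\fg,N_{(0,0)})\cong
\begin{cases}(N_{(0,0)})^{\fg}& i=0,3,\\ 0&\text{otherwise.}\end{cases}
\]
\end{lemma}

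\begin{proof}
For $y\in N_{(a,0)}$ and $\xi\in\fg$, set $\xi\cdot y=-(y\xi)z^{-1}$. The
relations $\xi\eta-\eta\xi=z[\xi,\eta]$, together with the centrality of
$z$, show that this is a Lie algebra action. For $x\in V$, the relation
$\xi x-x\xi=z[\xi,x]$ gives $\xi\cdot(yx)=(\xi\cdot y)x+y[\xi,x]$, which
is the equivariance.

By Lemma \ref{lem4.1}(b), $\RHom(M,N)$ is computed by a complex with
terms $\Hom_k(\ext^i\fg,N_{(0,i)})$. Identify $N_{(0,i)}$ with
$N_{(0,0)}$ by means of $z^i$. The complex then becomes the
Chevalley--Eilenberg cochain complex of $N_{(0,0)}$.

Finite-dimensional $\fg$-modules are semisimple. A nontrivial simple one
has no cohomology, by Whitehead's theorem \cite[Section 7.8]{We}. The
cohomology of the trivial module is $k$ in degrees $0$ and $3$, and zero
in the other degrees. This gives the second isomorphism.
\end{proof}

Write $\sigma_c=\theta_{\Lambda_c}$ and $\sigma=\sigma_1$. We shall
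compute $\sigma$ by comparing it with $\sigma_0$, which is geometric.

\begin{lemma}\label{lem4.3}
Let $N_R$ be a bounded complex of $\Lambda_R$-modules that are free of
finite rank over $R$. For each $j\geq 0$ there is another such complex
whose specialization at every $c\in k$ represents $\sigma_c^j(N_c)$.
\end{lemma}

\begin{proof}
It is enough to treat $j=1$. Let $K=\bigoplus_uRe_u$ and
$J=\bigoplus_{u\neq v}e_u\Lambda_Re_v$. Consider the bar complex
$\mathcal{Q}$ with terms
\[
\Hom_R(\Lambda_R,R)\otimes_KJ^{\otimes_Ki}\otimes_K\Lambda_R
\qquad(i\geq 0).
\]
It is finite, because $J^{\otimes_K5}=0$. Its terms are bimodules that
are finitely generated and projective on the right, and its
specialization at $c$ resolves $D\Lambda_c$. So
$\Hom_{\Lambda_R}(\mathcal{Q},N_R)[4]$ has the required property.
\end{proof}

\begin{lemma}\label{lem4.4}
Let $j\geq 0$, and let $u=(a,b)$ and $v=(a',b')$ belong to $\Omega$.
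\begin{enumerate}
\item[(a)] $\sigma^jP_u$ is a module, and
\[
\dim(\sigma^jP_u)_v=(2j+a'-a+1)\binom{4j+b'-b+3}{3}.
\]
\item[(b)] $\Ext^i_\Lambda(M,\sigma^jP_u)$ is zero for $i\neq 3$, and has
dimension $2j-a+1$ for $i=3$.
\item[(c)] $\sigma^jM$ is a $z$-invertible module, and its Kronecker
module is isomorphic to the multiplication map
$\Sym^{2j}V\otimes V\to\Sym^{2j+1}V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove the same statements for $\Lambda_0$ and $M_0$. The algebra
$S_0$ is the bihomogeneous coordinate ring of $X=\PP^1\times\PP^3$. By
Beilinson's theorem \cite{Be} and the K\"unneth formula,
$\bigoplus_{v\in\Omega}\cO(-v)$ is a tilting bundle on $X$ with
endomorphism algebra $\Lambda_0$. So there is an equivalence
\[
F\colon\Db(\operatorname{coh}X)\to\Db(\Lambda_0),\qquad
F(\mathcal{G})_v=\mathbf{R}\Gamma(X,\mathcal{G}(v)).
\]
It sends $\cO(-u)$ to $P_u$. Equivalences commute with Serre functors,
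and $\omega_X=\cO(-2,-4)$. Hence $\sigma_0$ corresponds to tensoring with
$\cO(2,4)$.

Let $C=\PP^1\times\{p\}$ be the common zero locus of the sections
$\fg\subset H^0(X,\cO(0,1))$. The section $z$ vanishes nowhere on $C$,
the normal bundle of $C$ is trivial of rank three, and $F(\cO_C)=M_0$.
We obtain
\begin{align*}
(\sigma_0^jP_u)_v&=\mathbf{R}\Gamma\bigl(X,\cO(2j+a'-a,\,4j+b'-b)\bigr),\\
\RHom(M_0,\sigma_0^jP_u)&\cong
   \mathbf{R}\Gamma\bigl(\PP^1,\cO(2j-a)\bigr)[-3],\\
(\sigma_0^jM_0)_v&\cong\mathbf{R}\Gamma\bigl(\PP^1,\cO(2j+a')\bigr).
\end{align*}
All twists are at least $-1$ on $\PP^1$ and at least $-3$ on $\PP^3$, so
there is no higher cohomology. This proves (a), (b) and (c) at $c=0$.

Now fix $j$. By Lemmas \ref{lem4.3} and \ref{lem4.1}(b), each of the
three complexes just computed is the specialization at $0$ of a bounded
complex of finite free $R$-modules, whose specialization at $c$ is the
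corresponding complex for $\Lambda_c$. Suppose that such a complex has
cohomology in only one degree at $c=0$. Since $R$ is a principal ideal
domain, there is $g\in R$ with $g(0)\neq 0$ such that, after inverting
$g$, the complex has cohomology in only that degree, and this cohomology
is free and commutes with specialization. So (a) and (b) hold for all but
finitely many $c$.

Likewise the modules $\sigma_c^jM_c$ form a flat family near $c=0$. Being
$z$-invertible is an open condition. The Kronecker module in (c)
corresponds to $\cO(2j)$ under the tilting equivalence for $\PP^1$. It
therefore has no self-extensions, and so its orbit in the space of
Kronecker modules is open. Thus (c) also holds for all but finitely many
$c$.

In particular, (a), (b) and (c) hold for some $c\neq 0$. They are
preserved by the isomorphism $(\Lambda_c,M_c)\cong(\Lambda,M)$.
\end{proof}

\begin{proposition}\label{prop4.5}
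The algebra $\Lambda$ is $4$-representation infinite, and $M$ is a
wandering $\Lambda$-module.
\end{proposition}

\begin{proof}
The first assertion follows from Lemmas \ref{lem4.1}(a) and
\ref{lem4.4}(a). Conditions (W1) and (W3) are contained in Lemma
\ref{lem4.4}(c) and (b).

For (W2), let $N=\sigma^jM$ and identify its Kronecker module with
$\Sym^{2j}V\otimes V\to\Sym^{2j+1}V$. The pair
$(\Sym^{2j}V,\Sym^{2j+1}V)$ now carries two actions of $\fg$ that make
this map equivariant: the standard one, and the one from Lemma
\ref{lem4.2}. For $\xi\in\fg$, the difference of the two operators by
which $\xi$ acts is an endomorphism of the Kronecker module. This module
corresponds to a line bundle on $\PP^1$, so the difference is a scalar
$\chi(\xi)$. Comparing commutators shows that $\chi$ vanishes on
$[\fg,\fg]=\fg$. Hence the two actions agree, and
$N_{(0,0)}\cong\Sym^{2j}V$ as a $\fg$-module.

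This module is trivial for $j=0$ and has no invariants for $j\geq 1$.
Lemma \ref{lem4.2} now gives (W2).
\end{proof}

\section{Growth and chain conditions}\label{sect5}

Let $\Lambda$ and $M$ be as in Section \ref{sect4}, and let $\Gamma$ be
the one-point extension. Denote its new vertex by $\omega$, and put
$e=e_\omega$ and $\Pi=\Pi(\Gamma)$. By Proposition \ref{prop4.5} and
Theorem \ref{thmC}, $\Gamma$ is $4$-representation infinite. By Theorem
\ref{thm2.2}, $\Pi$ is Calabi--Yau of dimension $5$.

\begin{lemma}\label{lem5.1}
With respect to the tensor degree,
\[
h_{e\Pi}(s)=\frac{13+2s+s^2}{(1-s)^3},\qquad
h_{\Pi e}(s)=\frac{1+2s+13s^2}{(1-s)^3},
\]
and
\[
h_\Pi(s)=\sum_{j\geq 0}\frac{256(2j+1)^4+416(2j+1)^2}{3}\,s^j
+\frac{(13+2s+s^2)(1+2s+13s^2)}{(1-s)^5}.
\]
Consequently $\GKdim\Pi=5$ and $\GKdim e\Pi=\GKdim\Pi e=3$.
\end{lemma}

\begin{proof}
Summing the dimensions in Lemma \ref{lem4.4} over the vertices gives
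\[
\dim\sigma^jM=16j+12,\qquad \dim\Ext^3_\Lambda(M,\sigma^j\Lambda)=16j+4,
\]
and
\[
\dim\sigma^j\Lambda=(8j+4)\sum_{b,b'=0}^{3}\binom{4j+b'-b+3}{3}
=\frac{256(2j+1)^4+416(2j+1)^2}{3}.
\]
Substitute these in Theorem \ref{thmC}. The Hilbert functions of $\Pi$,
$e\Pi$ and $\Pi e$ are then polynomials of degrees $4$, $2$ and $2$. The
algebra $\Pi$ is finitely generated, being a tensor algebra, so the last
assertion follows.
\end{proof}

\begin{lemma}\label{lem5.2}
The algebra $\Pi$ has a Koszul grading whose degree zero part is $k^9$.
\end{lemma}

\begin{proof}
Put $\hgt(\omega)=-1$. We check the hypothesis of Lemma \ref{lem2.3} for
$\Gamma$. For $u\in\Omega$, the resolution of $T_u$ in Lemma
\ref{lem4.1}(a) is also a projective resolution over $\Gamma$, and it has
the required form. For $T_\omega$, splice $0\to M\to E\to T_\omega\to 0$
with the resolution in Lemma \ref{lem4.1}(b). For $1\leq i\leq 4$, the
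$i$th term is a sum of copies of $P_{(0,i-1)}$, and
$\hgt(0,i-1)-\hgt(\omega)=i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
First let $d=5$, and take $A=\Pi$ with the grading of Lemma \ref{lem5.2}.
It is indecomposable because the quiver of $\Gamma$ is connected. Parts
(a) and (c) follow from Lemma \ref{lem5.1}, Theorem \ref{thmC} and the
remarks after Definition \ref{defn1.1}.

By Theorem \ref{thmC}, the ideal $\Pi e\Pi$ is isomorphic to
$\Pi e\otimes_{k[t]}e\Pi$, and both factors are free of infinite rank
over $k[t]$. Thus $\Pi e\Pi$ is an infinite direct sum of copies of
$e\Pi$ as a right module, and of copies of $\Pi e$ as a left module. This
proves (b).

For (d), let $f=e_{(0,0)}$ and use the tensor degree. Choose a nonzero
element $a$ of $e\Pi_0f=M_{(0,0)}$. By Lemmas \ref{lem3.3} and
\ref{lem4.4}(b),
\[
\dim f\Pi_2e=\dim W_0(P_{(0,0)})+\dim W_1(P_{(0,0)})=4,
\]
whereas $\dim e\Pi_2e=1$. So there is a nonzero $b\in f\Pi_2e$ with
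$ab=0$. The element $b\otimes a$ of $\Pi e\otimes_{k[t]}e\Pi$ is nonzero,
because both factors are free over the domain $k[t]$. Hence $ba$ is a
nonzero element of $f\Pi f$, and $(ba)^2=b(ab)a=0$.

For $d>5$, take $A=\Pi[y_1,\dots,y_{d-5}]$, with the $y_i$ central of
degree one. This algebra is Koszul and Calabi--Yau of dimension $d$. Each
of the Gelfand--Kirillov dimensions above increases by $d-5$, and
$eAe=k[t,y_1,\dots,y_{d-5}]$. The direct sums in (b) and the nilpotent
element in (d) persist.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
Let $A$ be as in Theorem \ref{thmA}, and let $B=\Ext^*_A(A_0,A_0)$. By
Koszul duality \cite[Section 2.10]{BGS}, $B$ is Koszul and
$\Ext^*_B(B_0,B_0)\cong A$. The algebra $B$ is finite-dimensional, and it
is Frobenius with top degree $d$ by \eqref{1.1.1}.
\end{proof}

\begin{remark}\label{rem5.3}
The $A_\infty$-products on $B$ may be chosen to preserve the Adams
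grading, as in \cite{LP1}. Since $A$ is Koszul, this forces $m_i=0$ for
$i\neq 2$. So the failure of the chain condition does not come from
higher multiplications: it is already encoded in the ordinary product of
a Frobenius algebra.
\end{remark}

\section{Examples}\label{sect6}

We finish with an explicit description of the five-dimensional algebra,
and with some comments on the scope of the construction.

\begin{example}\label{ex6.1}
Compose arrows from left to right. The quiver of $\Gamma$ has the eight
vertices $(a,b)\in\Omega$ and the vertex $\omega$. There are two arrows
$(0,b)\to(1,b)$, labelled by a basis of $V$, for each $b$. There are four
arrows $(a,b)\to(a,b+1)$, labelled by $z$ and a basis of $\fg$, for each
$a$ and each $b\leq 2$. There is one arrow $\mu\colon\omega\to(0,0)$. The
relations are
\[
z\xi=\xi z,\qquad zx=xz,\qquad \xi\eta-\eta\xi=z[\xi,\eta],\qquad
\xi x-x\xi=z[\xi,x],\qquad \mu\xi=0,
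\]
for $\xi,\eta\in\fg$ and $x\in V$, wherever these paths exist. The
dimension of $\Gamma$ is $224+13=237$.

By Lemma \ref{lem2.3}, the quiver of $\Pi$ has one additional arrow
$v\to u$ for each element of a basis of $\Ext^4_\Gamma(T_u,T_v)$. By
Lemma \ref{lem4.1}, this adds eight arrows $(1,3)\to(0,0)$ and one arrow
$(0,3)\to\omega$. So $\Pi$ is a quadratic algebra with nine vertices and
$42$ arrows.
\end{example}

\begin{example}\label{ex6.2}
The gap in Theorem \ref{thmA}(c) can be made arbitrarily large. The
tensor power $\Pi^{\otimes r}$ is indecomposable, Koszul and Calabi--Yau
of dimension $5r$, and it has Gelfand--Kirillov dimension $5r$. The
projective module at the vertex $(\omega,\dots,\omega)$ has
Gelfand--Kirillov dimension $3r$, and the corner algebra at that vertex
is a polynomial ring in only $r$ variables.
\end{example}

\begin{example}\label{ex6.3}
The noncommutativity of $S_1$ is essential. At $\hbar=0$, the
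differential in the complex computing $\RHom(M_0,M_0)$ vanishes, so that
\[
\Ext^*_{\Lambda_0}(M_0,M_0)\cong\ext^*\fg^*.
\]
Let $\Gamma_0$ be the one-point extension of $\Lambda_0$ by $M_0$. It has
the same Cartan matrix as $\Gamma$. The proof of Lemma \ref{lem3.1}
shows, however, that $(\theta E)e$ now has cohomology in degrees $-2$,
$-1$ and $0$. So $\Gamma_0$ is not $4$-representation infinite.
Geometrically, the line $C$ moves in a three-dimensional family in
$\PP^1\times\PP^3$, and the bracket of $\mathfrak{sl}_2$ obstructs all of
these deformations.
\end{example}

\begin{example}\label{ex6.4}
A wandering module can exist only when $n$ is even. To see this, let
$c_j=\sum_i(-1)^i\dim\Ext^i_\Lambda(M,\sigma^jM)$. The functor $\sigma$
acts invertibly on the Grothendieck group of $\Lambda$. By the
Cayley--Hamilton theorem, $c_0$ is a linear combination of the $c_j$ with
$j\geq 1$. These vanish by (W2), while $c_0=1+(-1)^{n-1}$. In particular
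Theorem \ref{thmC} cannot produce an algebra of dimension four. We do not
know whether a graded Calabi--Yau algebra with $\gldim A=\GKdim A=4$ must
be noetherian.
\end{example}

\end{document}
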